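# Finite group schemes and $p$-divisible groups over moduli spaces of curves

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Preliminaries. 3. Group schemes on a punctured disc. 4. Quadratic modules over mapping class groups. 5. Group schemes over $\mathcal M_{g,n}$.

## 1. Introduction

Throughout, $p$ is a prime, $K\subset\mathbf C$ is a number field, $\mathcal O$ is its ring of integers and $G_K=\mathrm{Gal}(\overline K/K)$. A *$p$-group* over a scheme or stack is a finite locally free commutative group scheme killed by a power of $p$. A $G_K$-module is *unramified* if it is so at every finite place. For $3g-3+n>0$, let $\mathcal M_{g,n}$ be the moduli stack over $\mathcal O$ of smooth $n$-pointed curves of genus $g$, and let $J$ be the universal Jacobian.

This article describes the $p$-groups and $p$-divisible groups over $\mathcal M_{g,n}$ in terms of those over $\mathcal O$, for every $p$ and every $K$.

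Over the integers of a $p$-adic field, Breuil [Br] classified these objects for odd $p$ and arbitrary ramification. He asked for extensions to logarithmic group schemes and to smooth bases [Br, 4.2.2.12, 4.2.2.13]. For $p$-adic bases there is now a general theory ([Ki], [Kim], [ALB]). Much less is known over a base with points of every characteristic. Tate asked whether there are $p$-divisible groups, or simple $p$-groups, over $\mathbf Z$ other than the obvious ones ([Ta1], [Ta2]). Fontaine [Fo] and Abrashkin [Ab] treated small primes by discriminant bounds, a method confined to small $p$ and small $K$. We show that no such restriction is needed in the geometric directions of $\mathcal M_{g,n}$.

If $U$ is a finite unramified $G_K$-module killed by $p^k$, let $J_U$ be the $p$-group $J[p^k]\otimes U$. If $U$ is an unramified $\mathbf Z_p$-lattice, let $J_U$ be the $p$-divisible group $J[p^\infty]\otimes U$.

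THEOREM 1.1. *Let $g\ge2$ and $n=0$.*

(1) *The functor $(G_0,U)\mapsto G_0\times J_U$ is an equivalence from the category of pairs formed by a $p$-divisible group over $\mathcal O$ and an unramified $\mathbf Z_p$-lattice to the category of $p$-divisible groups over $\mathcal M_g$.*

(2) *Suppose that $p\nmid 2g-2$, that $(g,p)\ne(2,5)$, and that the ramification indices of $K$ above $p$ are less than $p-1$. Then the same holds for $p$-groups, with $U$ finite.*

Over $\mathbf Z$, a $p$-divisible group on $\mathcal M_g$ is therefore the product of a power of $J[p^\infty]$ and a group pulled back from $\mathbf Z$. In genus $0$ the classification is by monodromy operators.

THEOREM 1.2. *Let $n\geq4$. The category of $p$-divisible groups over $\mathcal M_{0,n}$ is equivalent to that of $p$-divisible groups $G_0$ over $\mathcal O$ equipped with $n(n-3)/2$ homomorphisms of $G_K$-modules $T_pG_0(1)\to T_pG_0$.*

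Both theorems come from a statement about finite groups, valid for all $g$, $n$, $p$ and $K$. Let $\Gamma$ be the pure mapping class group of type $(g,n)$ and $I$ the augmentation ideal of $\mathbf Z[\Gamma]$. The group $\Pi=\pi_1(\mathcal M_{g,n}\otimes K)$ is an extension of $G_K$ by $\widehat\Gamma$. It acts on the geometric fibre $V(G)$ of any $p$-group $G$.

THEOREM 1.3. *Let $G$ be a $p$-group over $\mathcal M_{g,n}$. Put $V=V(G)$, $V_1=V^\Gamma\cap IV$ and $V_2=V^\Gamma+IV$.*

(1) *The $G_K$-module $V/V_2$ is unramified, and so is the Cartier dual of $V_1$.*

(2) *There are a $p$-group $G_0$ over $\mathcal O$ and a finite unramified module $U$ such that $V_2/V_1\simeq V(G_0)\oplus V(J_U)$ as $\Pi$-modules.*

Apart from the factor $G_0$, this is the shape of the torsion of a $1$-motive whose abelian part is a twisted power of $J$.

COROLLARY 1.4. *The simple $\Pi$-modules occurring in $p$-groups over $\mathcal M_{g,n}$ are those occurring in $p$-groups over $\mathcal O$ and, if $g\geq1$, the modules $J[p]\otimes U$ with $U$ simple and unramified. Over $\mathbf Z$, the only non-constant one is $J[p]$.*

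For $3\le p\le17$, every $p$-group over $\mathbf Z$ is the product of a constant and a diagonalizable group [Fo]. For these $p$, if $g\ge3$ and $p\nmid g-1$, the $p$-groups on $\mathcal M_g$ over $\mathbf Z$ are thus exactly the products of groups $\mathbf Z/p^a$, $\mu_{p^b}$ and $J[p^c]$.

The proof has two parts. The first is a form of Abhyankar's lemma for $p$-groups in arbitrary ramification (3.2.2): elements $\sigma,\sigma'$ of a horizontal inertia group satisfy $(\sigma-1)(\sigma'-1)=0$. The point is that inertia extends to an action of a group scheme $\mu_r$ on a limit $p$-group, and such actions are very restricted. The second part determines the $\Gamma$-modules on which disjoint Dehn twists satisfy this relation.

The étale case of the first part is the classical argument that $\mathbf P^1_{\mathbf Z}-\{0,1,\infty\}$ is simply connected (see [Ih]). We use Deligne's tangential base points, and the extension of finite flat groups across closed points of a regular surface, as in [FC, V.6] and [Va, §3]. The form of the local monodromy is familiar from Kato's logarithmic group schemes ([Ka], [WZ]); here no logarithmic extension is assumed.

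Complex representations of $\Gamma$ with a filtration like that of (1.3) are called bi-affine in [KSZZ]. They, and relations between disjoint twists, are studied there and in [Bv]. Over $\mathbf C$, rigidity theorems such as those of [KSZZ] require a bound on the dimension. In our setting, flatness at every prime replaces this bound.

These results fall short of Tate's questions. We prove nothing new about the constant factor $G_0$, and only reduce the questions over $\mathcal M_{g,n}$ to those over $\mathcal O$. The results are also narrower than the classification in [Br]: for general $(g,n)$, Theorem 1.3 is a structure theorem for generic fibres, not an equivalence of categories.

## 2. Preliminaries

We collect the known results that will be used.

**2.1. Group schemes.** Over a Dedekind ring of characteristic $0$, every Galois subquotient of the generic fibre of a $p$-group is again the generic fibre of a $p$-group, by schematic closure [Ra, 2.1].

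THEOREM 2.1.1 (Tate [Ta1]). *Over a normal noetherian domain of characteristic $0$, the Tate module functor on $p$-divisible groups is fully faithful. Over the integers of a $p$-adic field, $T_pG$ has Hodge–Tate weights in $\{0,1\}$, and the multiplicity of $1$ is $\dim G$.*

THEOREM 2.1.2 (Raynaud [Ra, 2.3.1, 3.3.6]). *Let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$.*

(1) *A $p$-divisible group over $\mathrm{Frac}\,R$ extends to $R$ if each of its finite levels extends to a $p$-group.*

(2) *If the absolute ramification index of $R$ is less than $p-1$, the generic fibre functor on $p$-groups is fully faithful.*

Statement (1) holds over $\mathcal O$ by gluing. On a normal base, morphisms of vector bundles extend across closed subsets of codimension at least $2$. Hence the two full faithfulness statements apply to $\mathcal M_{g,n}$ through its étale charts, the second under the ramification hypothesis of (1.1).

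**2.2. Mapping class groups.** Let $\tau_a\in\Gamma$ be the Dehn twist about a simple closed curve $a$, and put $N_a=\tau_a-1$. Let $H$ be the first integral homology group of the closed surface of genus $g$, so that $H\otimes\mathbf Z_p=T_pJ$. We normalize the intersection form by $N_ax=\langle a,x\rangle[a]$.

Besides the braid and lantern relations and the change of coordinates principle [FM], we use the following facts.

(2.2.1) If $g\geq1$, then $\Gamma$ is generated by the twists about a finite set $C$ of non-separating curves, any two of which meet at most once, and whose intersection graph is a tree. These are Humphries' curves, with additional ones for the punctures ([FM, §4.4], [LP, §2]).

(2.2.2) If $n=0$, then $\Gamma^{\rm ab}$ is $\mathbf Z/10$ for $g=2$ and is trivial for $g\geq3$ [FM, §5.1]. Moreover $H_0(\Gamma,H)=0$ and $H_1(\Gamma,H)\simeq\mathbf Z/(2g-2)$ [Mo].

**2.3. Points at the boundary.** For an algebraically closed field $L$ of characteristic $0$, let $L\{t\}=\bigcup_rL((t^{1/r}))$ be the field of Puiseux series. The group $\widehat{\mathbf Z}(1)$ acts on it through the roots of $t$, and automorphisms of $L$ act on the coefficients. Put
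$$\mathcal O_m=\mathcal O((t_1))\cdots((t_m)),\qquad L_m=\overline K\{t_1\}\cdots\{t_m\}.$$
Let $\Delta_i$ be the copy of $\widehat{\mathbf Z}(1)$ attached to $t_i$, and $\Delta=\prod\Delta_i$. Then $\Delta\rtimes G_K$ acts on $L_m$ over $\mathcal O_m$, and $G_K$ normalizes each $\Delta_i$.

Let $a_1,\dots,a_m$ be a pants decomposition, so that $m=3g-3+n$. Gluing copies of $\mathbf P^1_{\mathbf Z}$ at the points $0,1,\infty$ gives a stable curve of this type. Its universal deformation lives over $\mathbf Z[[t_1,\dots,t_m]]$ and is smooth where $t_1\cdots t_m$ is invertible. We obtain maps
$$\mathrm{Spec}\,\mathcal O_m\to\mathcal M_{g,n},\qquad \Delta\rtimes G_K\to\Pi. \tag{2.3.1}$$
For a suitable path to the base point, the second map sends a generator of $\Delta_i$ to $\tau_{a_i}$. It restricts to a section of $\Pi\to G_K$. See [DM], [IN], and [Od] for the description of $\Pi$.

## 3. Group schemes on a punctured disc

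We compute the monodromy of a $p$-group around a horizontal divisor.

**3.1. Actions of $\mu_r$.** An action of $\mu_r$ on a $p$-group by group automorphisms is the same as a $\mathbf Z/r$-grading of its Hopf algebra.

LEMMA 3.1.1. *Let $S$ be a henselian discrete valuation ring of mixed characteristic $(0,p)$. Any action of $\mu=\mu_{p^k}$ on a $p$-group $G$ over $S$ is trivial on $G^0$ and on $G^{\text{ét}}$.*

*Proof.* Since $\mu$ is the spectrum of a local ring with the same residue field as $S$, it preserves $G^0$. Being connected, it acts trivially on $G^{\text{ét}}$.

Assume now that $G=\mathrm{Spec}\,B$ is connected, and let $F=\mathrm{Frac}\,S$. The augmentation ideal $\mathfrak i$ of $\mathbf Z[\mu(\overline F)]$ acts nilpotently on $G(\overline F)$, because both groups have $p$-power order. The subgroups $\mathfrak i^jG(\overline F)$ are Galois stable. Let $G_j=\mathrm{Spec}(B/\mathfrak b_j)$ be their schematic closures. The ideals $\mathfrak b_j$ are graded, since they are so over $F$.

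The Hopf algebra of $G_j/G_{j+1}$ is a subalgebra of $B/\mathfrak b_j$. It lies in degree $0$, again because this holds over $F$. Its augmentation ideal generates $\mathfrak b_{j+1}/\mathfrak b_j$. By induction each $\mathfrak b_j$ is generated by elements of degree $0$. For large $j$, this applies to the augmentation ideal $\mathfrak a$ of $B$.

Let $B_0$ be the part of $B$ of degree $0$. We have shown that $B=B_0+(\mathfrak a\cap B_0)B$. The ring $B_0$ is local, as $B$ is local and finite over it. Nakayama's lemma gives $B=B_0$. $\square$

Call a Dedekind domain $S$ *arithmetic* if it has characteristic $0$ and no prime number is invertible in it. Below, $F$ is its fraction field and $L$ is an algebraically closed extension of $F$.

LEMMA 3.1.2. *Let $G$ be a $p$-group over an arithmetic ring $S$, with an action of $\mu_r$. Put $V=G(L)$, and let $V'$ be the subgroup fixed by $\mu_r(L)$.*

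(1) *Over the henselization of $S$ at any prime above $p$, we have $G^0(L)\subset V'$.*

(2) *The module $V/V'$ is the generic fibre of an étale $p$-group over $S$, and $\mu_r(L)$ acts trivially on it.*

(3) *If $G$ is étale, then $V'=V$.*

*Proof.* Let $\ell$ be a prime, and suppose that $\ell\neq p$ or that $G$ is étale. Over the henselization at a prime above $\ell$, the group $G$ is étale and the $\ell$-primary part of $\mu_r$ is connected. That part therefore acts trivially on $V$. This proves (3), and reduces (1) to (3.1.1).

By (1), the quotient of $G$ by the closure of $V'$ is étale above $p$, hence everywhere. At a prime above $p$ it is a quotient of $G^{\text{ét}}$, on which the action is trivial. $\square$

**3.2. The limit group.** If $S$ is arithmetic, so is $S((t))$. Indeed $S[[t]]$ is regular of dimension $2$, all its maximal ideals contain $t$, and $S((t))/\ell=(S/\ell)((t))$ is non-zero for every prime $\ell$.

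PROPOSITION 3.2.1. *Let $S$ be arithmetic and $G$ a $p$-group over $S((t))$. There are an integer $r$, a $p$-group $\psi G$ over $S$ with an action of $\mu_r$, and an $\mathrm{Aut}(L/F)$-equivariant isomorphism*
$$G(L\{t\})\simeq(\psi G)(L)$$
*under which $\widehat{\mathbf Z}(1)$ acts through its quotient $\mu_r(L)$. If $G$ is étale, so is $\psi G$.*

*Proof.* Choose $r$ such that all points of $G$ in $L\{t\}$ are defined over $L((s))$, where $s=t^{1/r}$. Put $R=S[[s]]$ and $D=R_{(s)}$. The ring $D$ is a discrete valuation ring with uniformizer $s$ and residue field $F$. Let $B'$ be the Hopf algebra of $G$ over $R[1/s]$, and $B_D$ the normalization of $D$ in $B'\otimes\mathrm{Frac}\,R$. By the choice of $r$, $B_D$ is a finite étale Hopf algebra over $D$.

Put $\widetilde B=B'\cap B_D$. Choose a finite $R$-submodule $M\subset\widetilde B$ with $M[1/s]=B'$ and $M_{(s)}=B_D$. Then $\widetilde B$ is the intersection of the localizations of $M$ at primes of height $1$, that is, the bidual of $M$. As $R$ is regular of dimension $2$, the module $\widetilde B$ is finite projective. Its tensor square is thus also the intersection of its localizations, so the Hopf structure restricts to $\widetilde B$.

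We obtain a $p$-group $\widetilde G=\mathrm{Spec}\,\widetilde B$ over $R$. Let $\psi G$ be its restriction to $s=0$. If $G$ is étale, the discriminant of $\widetilde B$ is a unit in codimension $1$, so $\widetilde G$ and $\psi G$ are étale.

Grade $B'$ by $\mathbf Z/r$, giving degree $1$ to $s$ and degree $0$ to the Hopf algebra of $G$. The ring $D=S[[t]]_{(t)}[s]$ is a graded $\mathbf Q$-algebra. Over $\mathbf Q$ the group $\mu_r$ is étale, so its action preserves the normalization $B_D$. Hence $\widetilde B$ and $\widetilde B/s\widetilde B$ are graded Hopf algebras, and $\mu_r$ acts on $\psi G$.

Since $\widetilde G$ is étale over $L[[s]]$, we have
$$G(L((s)))=\widetilde G(L[[s]])=(\psi G)(L),$$
compatibly with $\mathrm{Aut}(L/F)$. The automorphism $\sigma:s\mapsto\zeta s$ sends an $R$-algebra map $x:\widetilde B\to L[[s]]$ to $\sigma\circ x\circ\zeta^{-\deg}$. Modulo $s$, this is the action of $\zeta^{-1}$. Reversing the grading gives the statement. $\square$

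THEOREM 3.2.2. *Let $G$ be a $p$-group over $\mathcal O_m$, and $V=G(L_m)$.*

(1) *The $G_K$-module $V$ is the generic fibre of a $p$-group over $\mathcal O$.*

(2) *We have $(\sigma-1)(\sigma'-1)V=0$ for all $\sigma,\sigma'\in\Delta$.*

(3) *The $G_K$-module $V/V^\Delta$ is unramified.*

*Proof.* The rings $\mathcal O_i$ are arithmetic, with $\mathcal O_0=\mathcal O$. By (3.2.1), $V$ is the group of points of the $p$-group $\psi^{m-i}G$ over $\mathcal O_i$. The case $i=0$ is (1).

By (3.1.2), $V/V^{\Delta_i}$ is the generic fibre of an étale $p$-group $E$ over $\mathcal O_{i-1}$, and $\Delta_i$ acts trivially on it. The groups $\psi E,\dots,\psi^{i-1}E$ are étale. So $V/V^{\Delta_i}$ is unramified, and by (3.1.2)(3) each $\Delta_j$ with $j<i$ acts trivially on it.

Thus $(\sigma-1)(\sigma'-1)=0$ for $\sigma\in\Delta_i$ and $\sigma'\in\Delta_j$ with $j\le i$. Since $\Delta$ is commutative, (2) follows. Finally $V/V^\Delta$ embeds in $\bigoplus_iV/V^{\Delta_i}$, which gives (3). $\square$

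In genus $0$ we shall need a complement. If $w$ is a valuation whose ring contains the base ring of $G$, write $V_w$ for the subgroup of points which reduce to zero at $w$.

LEMMA 3.2.3. *In the situation of (3.2.1), put $V=G(L\{t\})$ and let $\mathfrak p$ be a prime of $S$ above $p$. There is a valuation $w$ of $L\{t\}$, extending the $\mathfrak p$-adic valuation of $S((t))$, such that $\widehat{\mathbf Z}(1)$ fixes $V_w$ pointwise.*

*Proof.* Embed in $L$ the henselization $S^h$ of $S$ at $\mathfrak p$. Let $w$ extend the $\mathfrak p$-adic valuation of $S^h[[s]]$. This ring is local and henselian. Over it, $\widetilde G$ has an open and closed identity component, whose restriction to $s=0$ is $(\psi G)^0$. A point of $V_w$ lies in this component. It therefore corresponds to a point of $(\psi G)^0(L)$, and (3.1.2)(1) applies. $\square$

## 4. Quadratic modules over mapping class groups

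Call a $\mathbf Z[\Gamma]$-module $V$ *quadratic* if $N_aN_bV=0$ whenever $a$ and $b$ are disjoint or isotopic. We determine the structure of such modules.

**4.1. Positive genus.** Suppose $g\geq1$, and let $C$ be the tree of (2.2.1). For every $\Gamma$-module $V$,
$$IV=\sum_{c\in C}N_cV,\qquad V^\Gamma=\bigcap_{c\in C}\ker N_c.$$
Since $IH=H$, the classes $[c]$ generate $H$. On $H$, the product of the operators $N$ along the path from $c$ to $d$ is $x\mapsto\pm\langle c,x\rangle[d]$. As the intersection form is unimodular,
$$I\longrightarrow\mathrm{End}(H)\ \text{ is surjective.}\tag{4.1.1}$$

PROPOSITION 4.1.2. *If $V$ is quadratic, then $IV/(IV\cap V^\Gamma)$ is isomorphic to $H\otimes\Lambda$ for some abelian group $\Lambda$ with trivial action.*

*Proof.* Let $c,d$ be adjacent vertices. As $N_c^2=N_d^2=0$ on $V$, the braid relation reads
$$N_c+N_cN_dN_c=N_d+N_dN_cN_d.$$
Call this operator $X$. No vertex $e$ is adjacent to both $c$ and $d$. One of the two expressions therefore shows that $N_eX=XN_e=0$. Hence $IX=XI=0$, and $X$ commutes with $\Gamma$. All ordered pairs of curves meeting once are equivalent under $\Gamma$, so $X$ does not depend on the edge. Note that $XV\subset IV\cap V^\Gamma$ and $X^2=0$.

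Put $N'_c=N_c-X$. Then $N_eN'_c=N'_eN'_c=N_eN_c$ for all $c,e$, and
$$N'_cN'_dN'_c=-N'_c\quad\text{for adjacent }c,d.$$
So $N_d:N'_cV\to N'_dV$ is an isomorphism, with inverse $-N_c$.

Choose a root $c_0$ and put $\Lambda=N'_{c_0}V$. Composing these isomorphisms along the path from $c_0$ to $c$ gives $\theta_c:\Lambda\simeq N'_cV$. Orient the curves so that $\langle d,c\rangle=1$ whenever $d$ is a child of $c$. Then
$$N_e\theta_c=\langle e,c\rangle\,\theta_e\qquad(c,e\in C).$$
This is the definition of $\theta_e$ if $e$ is a child of $c$. It follows from the formula for the inverse if $e$ is the parent of $c$. In all other cases both sides vanish.

Consider the maps
$$\alpha:\Lambda^C\to IV,\quad(\lambda_c)\mapsto\sum\theta_c\lambda_c,\qquad\qquad\beta:\Lambda^C\to H\otimes\Lambda,\quad(\lambda_c)\mapsto\sum[c]\otimes\lambda_c.$$
The map $\beta$ is surjective, and $\alpha$ is surjective modulo $XV$. Moreover
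$$N_e\alpha(x)=\theta_e\langle e,\beta(x)\rangle.$$
Hence $\alpha(x)$ is $\Gamma$-invariant if and only if $\beta(x)=0$. So $\alpha$ and $\beta$ induce an isomorphism $IV/(IV\cap V^\Gamma)\simeq H\otimes\Lambda$. By the same formula, it commutes with every $N_e$. $\square$

Colour the tree with two colours, $C=C_0\sqcup C_1$. The curves of each $C_j$ are pairwise disjoint. Let $V^{C_j}$ be the subgroup fixed by their twists.

LEMMA 4.1.3. *If $V$ is quadratic, then $(V^{C_0}+IV)\cap(V^{C_1}+IV)=V^\Gamma+IV$.*

*Proof.* Let $v_j\in V^{C_j}$ with $v_0-v_1\in IV$. Write $v_0-v_1=w_0+w_1$ with $w_j\in\sum_{c\in C_j}N_cV$. As $V$ is quadratic, $w_j\in V^{C_j}$. So $v_0-w_0=v_1+w_1$ lies in $V^{C_0}\cap V^{C_1}=V^\Gamma$. The reverse inclusion is clear. $\square$

**4.2. Genus zero.**

PROPOSITION 4.2.1. *If $g=0$, then $I$ acts nilpotently on every quadratic module.*

*Proof.* Put the last puncture at infinity, and the others in order on the real line. Then $\Gamma$ is a quotient of the pure braid group. Consider the round curves enclosing intervals $[i,j]$ of punctures.

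Their twists generate $\Gamma$. Indeed, for $j>i+1$, apply the lantern relation to the blocks $\{i\}$, $[i+1,j-1]$, $\{j\}$. It expresses the standard pure braid generator $A_{ij}$ through the twists of $[i,j]$, $[i,j-1]$, $[i+1,j]$ and $[i+1,j-1]$.

Let $a,b$ be two of these curves. If the intervals are nested or disjoint, then $N_aN_b=N_bN_a=0$. Otherwise $a$ and $b$ meet twice in a sphere with four holes. The lantern relation then writes $\tau_a\tau_b$ as a product of powers of twists about pairwise disjoint curves, so $(\tau_a\tau_b-1)^2=0$. Using $N_a^2=N_b^2=0$, we compute
$$(\tau_a\tau_b-1)^2=(N_aN_b+N_bN_a)\,\tau_a\tau_b.$$
Thus our finitely many operators $N_a$ anticommute and have square zero. Every sufficiently long product of them vanishes. $\square$

## 5. Group schemes over $\mathcal M_{g,n}$

We combine the two preceding sections.

**5.1. The structure theorem.** Let $G$ be a $p$-group over $\mathcal M_{g,n}$, and $V=V(G)$. Every system of disjoint essential curves lies, up to isotopy, in a pants decomposition. Pull $G$ back along (2.3.1) and apply (3.2.2). We find that $V$ is quadratic, and that the section $G_K\to\Pi$ attached to any pants decomposition has the following properties.

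(a) The module $V$ is the generic fibre of a $p$-group over $\mathcal O$.

(b) For every $\Pi$-subquotient $Q$ of $V$, the module $Q/Q^\Delta$ is unramified.

For (b), write $Q=V'/V''$ and note that $Q/Q^\Delta$ is a quotient of $V'/V'^\Delta\subset V/V^\Delta$.

PROPOSITION 5.1.1. *If $g=0$, then $IV\subset V^\Gamma$.*

*Proof.* Here $\mathcal M_{0,n}$ is an affine scheme. Let $E$ be its function field, and take $V=G(\overline E)$. Choose a prime $\mathfrak p$ of $\mathcal O$ above $p$. The fibre over $\mathfrak p$ defines a discrete valuation of $E$. Fix an extension $w$ to $\overline E$. All extensions are Galois conjugate, so the corresponding subgroups of $V$ are the $\Pi$-translates of $V_w$.

Let $a$ be an essential curve, and choose a pants decomposition with $a_m=a$. The $t_i$ remain local coordinates on $\overline{\mathcal M}_{0,n}$ modulo $\mathfrak p$. Hence the $\mathfrak p$-adic valuation of $\mathcal O_m$ induces the given one on $E$. By (3.2.3), some $\Pi$-conjugate of $\Delta_m$ fixes $V_w$ pointwise. The section attached to the decomposition normalizes $\Delta_m$, so this conjugate is a $\widehat\Gamma$-conjugate.

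By (4.2.1), the image of $\Gamma$ in $\mathrm{Aut}(V)$ has $p$-power order. In such a group, arbitrary conjugates of a set of generators still generate, since they have the same images in the Frattini quotient. Therefore $V_w\subset V^\Gamma$.

Apply this to the Cartier dual of $G$. We get $(V^\vee)_w\subset(V^\vee)^\Gamma=(IV)^\perp$. Over the henselized valuation ring, the orthogonal of $(V^\vee)_w$ is the group of points of the multiplicative part of $G$, which is connected. Hence $IV\subset V_w\subset V^\Gamma$. $\square$

*Proof of Theorem 1.3.* (1) The group $\Pi$ acts on $V/IV$ through $G_K$, so this action can be computed with any section.

If $g\geq1$, complete each $C_j$ to a pants decomposition. The corresponding section preserves $V^{C_j}$, and $V/(V^{C_j}+IV)$ is unramified by (b). By (4.1.3), $V/V_2$ embeds in the sum of these two modules.

If $g=0$, then $V_2=V^\Gamma$ by (5.1.1). So $V/V_2$ embeds in the sum of the modules $V/V^{\tau_a}$, for a finite generating set of twists. Each is a quotient of $V/IV$, and is unramified by (b).

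The assertion on $V_1$ follows from that on $V/V_2$ for the dual group, because $V_1^\vee=V^\vee/(V^\vee)_2$.

(2) We have $V_2/V_1=(V^\Gamma/V_1)\oplus Q$ with $Q=IV/V_1$. The first summand is a $G_K$-module. It comes from a $p$-group over $\mathcal O$, by (a) and (2.1). If $g=0$, then $Q=0$.

If $g\geq1$, put $U=\mathrm{Hom}_\Gamma(T_pJ,Q)$, which is a finite $G_K$-module. By (4.1.1) and (4.1.2), evaluation is an isomorphism of $\Pi$-modules $T_pJ\otimes U\simeq Q$. Choose a pants decomposition with $a_1$ non-separating. The operator $N_{a_1}$ maps $T_pJ$ onto a direct summand of rank one, so
$$Q/Q^{\Delta_1}\simeq\bigl(T_pJ/(T_pJ)^{\Delta_1}\bigr)\otimes U.$$
The left side is unramified by (b). The first factor on the right is free of rank one over $\mathbf Z_p$, and is unramified by (b) applied to the groups $J[p^k]$. Hence $U$ is unramified. $\square$

Corollary 1.4 follows. Indeed $J[p]\otimes U$ is simple when $U$ is, by (4.1.1), and unramified $G_{\mathbf Q}$-modules are trivial by Minkowski's theorem.

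*Remark 5.1.2.* The base must contain points of every characteristic. Let $g\geq1$ and let $\ell$ be any prime. Over $\mathcal O[1/\ell]$, the direct image of $\mathbf Z/p$ along $J[\ell^2]\to\mathcal M_{g,n}$ is an étale $p$-group. A non-separating twist has an orbit of length $\ell^2$ on $J[\ell^2]$, so the associated module is not quadratic.

**5.2. The case of $\mathcal M_g$.** Suppose $g\geq2$ and $n=0$.

*Proof of Theorem 1.1.* By (4.1.1), the functor $(W,U)\mapsto W\oplus(T_pJ\otimes U)$ from pairs of $G_K$-modules to $\Pi$-modules is fully faithful. In view of (2.1.1) and (2.1.2), it remains to identify the generic fibres.

(2) By (4.1.2), the composition factors of $V=V(G)$ under $\Gamma$ are $\mathbf F_p$ and $H/p$. An extension of one of these by the other is killed by $p$, since they are not isomorphic. As $H/p$ is self-dual, such extensions are classified by $H^1(\Gamma,H/p)$. This group vanishes by (2.2.2).

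Hence $V=V'\oplus V''$, where all composition factors of $V'$ are trivial and all those of $V''$ are $H/p$. The group $\Gamma$ acts on $V'$ through a quotient of $p$-power order, which is trivial by (2.2.2). So $V'=V^\Gamma$ and $V''=IV$. Thus $V_1=0$ and $V_2=V$, and Theorem 1.3 concludes.

(1) Let $G$ be $p$-divisible and $T=T_pG$. Then $T$ is quadratic, since all the $T/p^k$ are. By (2.2.2), $H^1(\Gamma,\mathbf Q_p)$ and $H^1(\Gamma,H\otimes\mathbf Q_p)$ vanish. Together with (4.1.2), this shows that the $\Gamma$-module $T[1/p]$ is a direct sum of copies of $\mathbf Q_p$ and $H\otimes\mathbf Q_p$.

So $\mathbf Z_p[\Gamma]$ acts on $T$ through its image in $\mathbf Z_p\times\mathrm{End}(T_pJ)$. By (4.1.1) this image is the whole ring. It follows that
$$T=T^\Gamma\oplus(T_pJ\otimes U),\qquad U=\mathrm{Hom}_\Gamma(T_pJ,T),$$
and this decomposition is $\Pi$-equivariant. Theorem 1.3 for $G[p^k]$ shows that $U/p^k$ is unramified and that $T^\Gamma/p^k$ comes from a $p$-group over $\mathcal O$. By (2.1.2), $T^\Gamma$ is the Tate module of a $p$-divisible group over $\mathcal O$. $\square$

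**5.3. The case of $\mathcal M_{0,n}$.** The scheme $\mathcal M_{0,n}$ is obtained from affine $(n-3)$-space by inverting the $n(n-3)/2$ functions $x_i$, $x_i-1$ and $x_i-x_j$ for $i<j$.

Fix a pants decomposition, and with it a splitting $\Pi=\widehat\Gamma\rtimes G_K$. Up to sign, each of these functions is a monomial in the $t_i^{\pm1}$ times a power series with constant term $1$. Let $\mathcal U$ be the set of the functions normalized to have sign $+$. Each $u\in\mathcal U$ has compatible $p$-power roots in $L_m$ fixed by $G_K$. The resulting Kummer cocycles $\kappa_u:\Pi\to\mathbf Z_p(1)$ vanish on $G_K$. They identify $\Gamma^{\rm ab}\otimes\mathbf Z_p$ with $\mathbf Z_p(1)^{\mathcal U}$.

*Proof of Theorem 1.2.* Let $G_0$ be a $p$-divisible group over $\mathcal O$ with Tate module $T_0$. Let $\nu_u:T_0(1)\to T_0$, for $u\in\mathcal U$, be equivariant maps. Let $T'\subset T_0$ be the intersection of the kernels of the $\nu_u(-1)$.

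The lattice $T_0/T'$ is the Tate module of a $p$-divisible group $E$ over $\mathcal O$, by (2.1.2). It embeds in a sum of copies of $T_0(-1)$, so its Hodge–Tate weights are $0$, and $E$ is étale. The maps $G_0[p^k]\to E[p^k]$ are then finite, flat and surjective. This gives an exact sequence of $p$-divisible groups
$$0\to G'\to G_0\to E\to0,\qquad T_pG'=T'.$$
Comparing weights, we see that each $\nu_u$ takes values in $T'$. By (2.1.1) it defines a morphism $E(1)\to G'$, where $E(1)=T_pE\otimes\mu_{p^\infty}$.

Over $\mathcal M_{0,n}$, the roots of $u$ define the Kummer extension of $E$ by $E(1)$. Push it out along $\nu_u$. Take the Baer sum of these extensions and the one above. The result is a $p$-divisible group over $\mathcal M_{0,n}$. Its Tate module is $T_0$, with $\gamma\in\Pi$ acting by
$$x\longmapsto\gamma x+\sum_{u\in\mathcal U}\nu_u\bigl(\gamma x\otimes\kappa_u(\gamma)\bigr).\tag{5.3.1}$$
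A linear map between two such modules is $\Pi$-equivariant exactly when it commutes with $G_K$ and with the $\nu_u$. By (2.1.1), the construction is a fully faithful functor.

Conversely, let $G$ be $p$-divisible over $\mathcal M_{0,n}$, and $T=T_pG$. By (a) of (5.1) and by (2.1.2), the restriction of $T$ to $G_K$ is the Tate module of a $p$-divisible group $G_0$ over $\mathcal O$. By (5.1.1), $I^2T=0$. So $\gamma\mapsto\gamma-1$ is an additive homomorphism $\widehat\Gamma\to\mathrm{End}(T)$, equivariant under $G_K$. It factors through $\mathbf Z_p(1)^{\mathcal U}$, and so defines maps $\nu_u:T(1)\to T$.

The action of $\Pi$ on $T$ agrees with (5.3.1) on $\widehat\Gamma$ and on $G_K$, hence everywhere. By (2.1.1), $G$ is the group attached to $(G_0,(\nu_u))$. $\square$
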